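# The Cohen–Macaulay property and Bass's conjecture for DG-rings without a sign restriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shaul characterized Cohen–Macaulay local DG-rings and proved Bass's conjecture for them, assuming that the DG-ring is non-positively graded. We remove the restriction on the grading. The amplitude inequalities behind Bass's conjecture hold for every DG-ring that is integral over its cocycles. This covers the non-positive case and all DG-rings of positive characteristic. Some such hypothesis is necessary: we construct a non-negative DG-algebra over $\mathbb Q$, with finitely generated cohomology over a regular local ring, for which the New Intersection Theorem is false.

## 1. Introduction

DG-rings are $\mathbb Z$-graded and strictly commutative, with differential of degree $+1$. We call $A$ **local** if $R=H^0(A)$ is a noetherian local ring and $H(A)=\bigoplus_i H^i(A)$ is a finitely generated $R$-module. Cohomology is allowed in both positive and negative degrees.

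Write $\mathfrak m$ for the maximal ideal of $R$, $k$ for its residue field, $d=\dim R$, and $\Gamma=\mathrm R\Gamma_{\mathfrak m}$. Let $\mathsf D_f(A)$ consist of the DG-modules $X$ with $H(X)$ finitely generated over $R$. The numbers $\inf X$, $\sup X$ and $\operatorname{amp}X=\sup X-\inf X$ refer to cohomology. Unadorned tensor products of DG-modules are derived and over $A$.

Let $E$ represent the functor $X\mapsto\operatorname{Hom}_R(H^0X,E_R(k))$ on $\mathsf D(A)$. We say that $M\in\mathsf D_f(A)$ has **finite injective dimension** if $\Gamma M\in\operatorname{thick}(E)$. For non-positive $A$ this is the usual notion (§2.5). Such an $M$ is **dualizing** if $A\to\operatorname{RHom}_A(M,M)$ is an isomorphism. The ring $A$ is **Gorenstein** if it has finite injective dimension over itself.

### Previous results

Let $F,X,M$ be nonzero objects of $\mathsf D_f(A)$, with $F$ perfect and $M$ of finite injective dimension. The amplitude inequalities are

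$$
\operatorname{amp}\Gamma(F\otimes X)\ge\operatorname{amp}\Gamma X,\qquad
\operatorname{amp}(F\otimes X)\ge\operatorname{amp}X,\qquad
\operatorname{amp}M\ge\operatorname{amp}\Gamma A. \tag{I}
$$

For rings they are consequences of the New Intersection Theorem [PS, Iv, Ro]. Jørgensen [Jø] obtained such inequalities for non-positive DG-rings with a noetherian model. For non-positive $A$, Shaul [Sh, Theorems 1, 2 and 5] proved $\operatorname{amp}\Gamma A\ge\operatorname{amp}A$ and characterized equality. Assuming a noetherian model, he deduced Bass's conjecture and Minamoto's conjecture $\operatorname{amp}M\ge\operatorname{amp}A$. Yang [Ya] proved (I) for all non-positive local DG-rings. Ferraro and Nason [FN], following [CFH], extended these results to derived complete DG-modules.

All these results assume that $A$ is non-positive, and the proofs use the map $A\to H^0(A)$, which does not exist in general. For positive gradings, Schmidt [Sc, Proposition 3.11] proved the middle inequality for simply connected DG-algebras over a field. Shaul [Sh, §9] raised the problem of extending his theory to non-negative DG-rings. He showed that $\operatorname{amp}\Gamma A\ge\operatorname{amp}A$ can fail unless

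$$\dim_R H^{\sup A}(A)=d. \tag{T}$$

Condition (T) is automatic for non-positive $A$. Following his proposal, we call $A$ **Cohen–Macaulay** if (T) holds and $\operatorname{amp}\Gamma A=\operatorname{amp}A$. (His term is "local-Cohen-Macaulay".)

### New results

Call $A$ **integral** if every homogeneous element of even degree is integral over the ring of even cocycles. An **integral model** of $A$ is an integral DG-ring connected to $A$ by quasi-isomorphisms. By Lemma 5.1, the following local DG-rings have one:

* every non-positive $A$;
* every $A$ such that $H^0(A)$ has positive characteristic;
* every formal $A$, and every $A$ that is module-finite over its even cocycles.

**Theorem A.** *Let $A$ be a local DG-ring.*

* **(a)** *If $A$ has an integral model, or if $d=0$, the inequalities* (I) *hold.*
* **(b)** *If $\operatorname{char}k>0$, they hold with the right-hand sides lowered by $1$.*
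* **(c)** *If $\inf A=0$ and $H^{\sup A}(A)$ has support $\operatorname{Spec}R$, then $\operatorname{amp}M\ge\operatorname{amp}A$.*

The next theorem is Shaul's main theorem, with his numbering, for arbitrary gradings.

**Theorem B.** *Let $A$ be a local DG-ring satisfying* (T). *Then $\operatorname{amp}A\le\operatorname{amp}\Gamma A$, every $A$-regular sequence in $\mathfrak m$ has length at most $d$, and the following are equivalent.*

1. *There is an $A$-regular sequence of length $d$ in $\mathfrak m$.*
2. *Every system of parameters $x_1,\dots,x_d$ of $R$ is $A$-regular, and each $A/\!/(x_1,\dots,x_i)$ is a Cohen–Macaulay local DG-ring whose $H^0$ has dimension $d-i$.*
3. *$A$ is Cohen–Macaulay.*
4. *The completion $\widehat A$ is Cohen–Macaulay.*

*These imply the following condition, and are equivalent to it if $A$ has an integral model.*

5. *There is $0\ne M\in\mathsf D_f(A)$ of finite injective dimension with $\operatorname{amp}M=\operatorname{amp}A$.*

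*If $D$ is a dualizing DG-module, conditions* (1)–(4) *are equivalent to:*

6. $\operatorname{amp}D=\operatorname{amp}A$.

*They hold if $A$ is Gorenstein or if $d=0$.*

In contrast with Yang's theorem, the hypothesis on models cannot be removed.

**Theorem C.** *Let $n\ge1$. There are local DG-algebras over $\mathbb Q$, satisfying* (T) *and with $H^0=\mathbb Q[[x_1,\dots,x_{6n}]]$, of each of the following kinds.*

* **(a)** *$A$ is non-negatively graded, and each inequality in* (I) *fails by $n$ for suitable $F,X,M$.*
* **(b)** *$A$ is Cohen–Macaulay, and some $M\neq0$ of finite injective dimension has $\operatorname{amp}M=\operatorname{amp}A-n$.*
* **(c)** *$A$ satisfies condition* (5) *but is not Cohen–Macaulay.*

Two questions remain open: whether the loss of $1$ in Theorem A(b) can occur in mixed characteristic, and whether Theorem C(c) has a non-negatively graded example.

The main tool is a depth formula for all local DG-rings (Theorem 4.1). Lemma 3.1 is an elementary form of the flatness used in the theory of coaffine stacks [Lu]. Lemma 3.2 and Proposition 3.3 are modelled on Mathew's work on residue fields of rational ring spectra [Ma]. We prove them directly in all characteristics.

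## 2. Preliminaries

### 2.1. Adjoining variables

For a homogeneous cocycle $z$ we may adjoin a variable $\tau$ with $d\tau=z$. It is polynomial if $|z|$ is odd and exterior if $|z|$ is even. In the second case we write $A/\!/z$ for the result and put $X/\!/z=(A/\!/z)\otimes X$. Elements of $R$ are represented by cocycles when needed.

Let $K$ be the Koszul DG-ring obtained in this way from generators of $\mathfrak m$. It is perfect and self-dual up to shift. As usual, $K\otimes X=0$ if and only if $\Gamma X=0$. For $X\in\mathsf D_f(A)$ this forces $X=0$, by Nakayama's lemma.

### 2.2. Depth and dimension

For $0\neq X\in\mathsf D_f(A)$ put

$$\operatorname{depth}X=\inf\Gamma X,\qquad \operatorname{ldim}X=\sup\Gamma X,\qquad s(X)=\operatorname{depth}X-\inf X .$$

The subring $\tau^{\le0}A$ is a non-positive local DG-ring with the same $H^0$. The functor $\Gamma$ is given by a Čech complex, so it commutes with restriction to this subring. Hence [Sh, (2.14), Theorem 2.15, Propositions 3.3 and 3.5] give

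$$\operatorname{ldim}X=\max_{\mathfrak p\in\operatorname{Spec}R}\bigl(\dim R/\mathfrak p+\sup X_{\mathfrak p}\bigr),\qquad 0\le s(X)\le d, \tag{2.1}$$

and $s(X)=0$ exactly when $\mathfrak m\in\operatorname{Ass}H^{\inf X}(X)$.

An element $x\in\mathfrak m$ is **$X$-regular** if it acts injectively on $H^{\inf X}(X)$. Regular sequences are defined inductively, using $X/\!/x$. Passing from $X$ to $X/\!/x$ always lowers the depth by one. It preserves $\inf$ if $x$ is regular, and lowers it by one otherwise. Thus

$$s(X/\!/x)=\begin{cases}s(X)-1&\text{if $x$ is $X$-regular,}\\ s(X)&\text{otherwise.}\end{cases}\tag{2.2}$$

So $s(X)$ is the maximal length of an $X$-regular sequence in $\mathfrak m$, as in [Mi].

### 2.3. Localization and completion

The localization $A_{\mathfrak p}$ is obtained by inverting the degree-zero cocycles whose classes lie outside $\mathfrak p$.

By [Sh2] and [Sh, Proposition 1.7], there are maps of non-positive DG-rings $\tau^{\le0}A\xleftarrow{\simeq}C\to C'$ with $H(C')=\widehat R\otimes_RH(C)$. We may take $C'$ semifree over $C$. Put $\widehat A=A\otimes_CC'$. Then

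$$H(\widehat A\otimes X)=\widehat R\otimes_RH(X).$$

Indeed, $\widehat R\otimes_RH(-)\to H(C'\otimes_C-)$ is a map of coproduct-preserving homological functors on $\mathsf D(C)$, and it is an isomorphism on $C$.

This formula shows that $\widehat A\otimes E$ is the module $E$ of $\widehat A$. So completion preserves finite injective dimension. It also preserves $\inf$, $\sup$, depth and ldim, and (T) holds for $A$ if and only if it holds for $\widehat A$.

### 2.4. Matlis duality

Put $X^\vee=\operatorname{RHom}_A(X,E)$. Then $H^i(X^\vee)$ is the Matlis dual of $H^{-i}(X)$. If $F$ is perfect and $F^*=\operatorname{RHom}_A(F,A)$, then $(F\otimes X)^\vee=F^*\otimes X^\vee$.

Suppose $R$ is complete, so that $E^\vee\cong A$. For $X\in\mathsf D_f(A)$ put $X^\dagger=(\Gamma X)^\vee$. This lies in $\mathsf D_f(A)$, because $H(\Gamma X)$ is artinian. The map $X^\vee\to X^\dagger$ becomes invertible after tensoring with $K$, and $X^\vee$ has $\mathfrak m$-power torsion cohomology. Therefore

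$$X^\vee\cong\Gamma(X^\dagger). \tag{2.3}$$

If $M$ has finite injective dimension, then $M^\dagger$ is perfect.

### 2.5. The definition of finite injective dimension

Let $A$ be non-positive. An object $M\in\mathsf D_f(A)$ has finite injective dimension in the usual sense exactly when $\operatorname{Ext}^*_A(k,M)=\operatorname{Ext}^*_A(k,\Gamma M)$ is finite-dimensional [Mi]. This holds if $\Gamma M\in\operatorname{thick}(E)$, since $\operatorname{Ext}^*_A(k,E)=k$.

Conversely, let $Z\neq0$ be bounded below and torsion, with $\operatorname{Ext}_A^*(k,Z)$ finite-dimensional. For $i=\inf Z$, the group $\operatorname{Ext}_A^i(k,Z)$ is the nonzero socle of $H^iZ$. Choose $Z\to E[-i]$ nonzero on this socle. Its fibre has smaller $\operatorname{Ext}_A^*(k,-)$. By induction $Z\in\operatorname{thick}(E)$.

With positive gradings, vanishing of Ext in high degrees alone would be too weak a definition. Over $k[y]/(y^2)$ with $|y|=3$, the module $k$ has that property.

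## 3. Points

**Lemma 3.1.** *For every DG-ring $A$ there is a map of DG-rings $A\to B$ such that $H^{>0}(B)=0$ and $\inf(B\otimes X)=\inf X$ for all bounded below $X\in\mathsf D(A)$.*

*Proof.* Adjoin a variable to kill each homogeneous cocycle of positive degree. Repeat this countably many times, and let $B$ be the union. Then $H^{>0}(B)=0$, and all the variables have degree $\ge0$.

Give each variable a positive integer weight larger than the weights of the monomials in its differential. The weight filtration of $B$ starts with $A$. Its subquotients are direct sums of modules $A[-j]$ with $j\ge0$. Hence $(B/A)\otimes X$ has no cohomology below $i=\inf X$. It follows that $B\otimes X$ has none either, and that $H^iX\to H^i(B\otimes X)$ is injective. ∎

A **reduction** of $A$ is a map of DG-rings $A\to\mathcal S$ with $H(\mathcal S)$ concentrated in degree zero. Put $S=H^0(\mathcal S)$. The quasi-isomorphisms $\mathcal S\leftarrow\tau^{\le0}\mathcal S\to S$ turn a perfect $A$-module $F$ into a perfect complex $F_S$ over $S$.

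Suppose $B$ is a DG $A$-algebra with $H^{>0}(B)=0$. Then every ring map $H^0(B)\to S'$ gives a reduction with cohomology $S'$. Namely, take $B\otimes_{\tau^{\le0}B}C$, where $C$ is a semifree commutative resolution of $S'$ over $\tau^{\le0}B$. In particular, reductions can be composed with ring maps $S\to S'$, and $F_{S'}=S'\otimes^{\mathrm L}_SF_S$.

A **point over $\mathfrak p$** is a reduction for which $S$ is a field and $\ker(R\to S)=\mathfrak p$.

If $A$ is local, points exist over every prime. To see this, localize so that $\mathfrak p=\mathfrak m$, and apply Lemma 3.1 to the bounded nonzero DG-ring $K$. The resulting $B$ is not acyclic, so $H^0(B)$ has a residue field.

**Lemma 3.2.** *Let $A$ be local, and let $x$ be a cocycle of even degree whose class is not invertible. Then $A/\!/x$ is local.*

*Proof.* The cohomology of $A/\!/x$ is nonzero and finite over $R$. Locality of a finite $R$-algebra can be checked after completion, so assume $R$ complete. It suffices to show that every idempotent $e\in H^0(A/\!/x)$ lies in the image of $R$.

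Let $\widetilde A=A[u,\tau]$, where $|u|=|x|$, $du=0$ and $d\tau=x-u$. Then $A\to\widetilde A$ is a quasi-isomorphism. Put $C_t=\widetilde A/(u^t)$, so that $C_1=A/\!/x$.

The kernel $N$ of $C_{t+1}\to C_t$ has square zero. The connecting map $H^0(C_t)\to H^1(N)$ is a derivation, so it kills idempotents. The kernel of $H^0(C_{t+1})\to H^0(C_t)$ has square zero. Therefore $e$ lifts to an idempotent of every $H^0(C_t)$.

Up to a shift of the last term, there are exact sequences

$$0\to H(A)/x^tH(A)\to H(C_t)\to(0:_{H(A)}x^t)\to0 .$$

The map $C_t\to C_1$ induces multiplication by $x^{t-1}$ on the last terms. This is zero for large $t$, since $H(A)$ is noetherian. Hence $e$ comes from $R$. ∎

**Proposition 3.3.** *Let $A$ be local and $F$ perfect. The numbers $\dim_SH^i(F_S)$ are the same for all points over a given prime $\mathfrak p$.*

*Proof.* A point over $\mathfrak p$ extends to $A_{\mathfrak p}$ and to its completion, by a base change that does not alter the cohomology of $\mathcal S$. So assume that $\mathfrak p=\mathfrak m$ and $R$ is complete. Let $A\to\mathcal S_1$ and $A\to\mathcal S_2$ be two points.

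*Step 1: killing even classes.* Adjoin exterior variables to kill all homogeneous even cocycles whose classes are not invertible. Repeat countably many times, obtaining $A'$. At each stage, the ring is a directed union of finite iterated Koszul extensions of $A$. By Lemma 3.2 these are local, with $H^0$ finite over $R$.

It follows that a point over $\mathfrak m$ sends every non-invertible even class to zero. Thus both points extend at each stage, and so extend to $A'$.

Every nonzero homogeneous even class of $A'$ is invertible. It has degree zero, because $A'$ maps to $\mathcal S_1$. Replacing $A$ by $A'$, we may assume that $H^{\mathrm{even}}(A)$ is a field concentrated in degree zero. No finiteness assumption on $A$ is used below.

*Step 2: even modules.* Call $P$ *even* if it is a finite iterated extension of even shifts of $A$, which we call its cells. Even modules are closed under extensions, duals and tensor products. At any point, $H(P_S)$ lies in even degrees and has one basis element for each cell. We prove two facts by induction on the number of cells, using a triangle $P'\to P\to A[2j]\to$ with $P'$ even.

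(i) *The map $H^{2i}(P)\to H^{2i}(P_S)$ is injective.* A class in the kernel maps to zero in $H^{2i}(A[2j])$, because $H^{\mathrm{even}}(A)$ is a field. So it comes from $P'$. Since $H(P'_S)\to H(P_S)$ is injective, induction applies.

Applying (i) to $P^*\otimes Q$ shows that a morphism $P\to Q$ of even modules is zero if it induces zero on $H((-)_S)$.

(ii) *The cone of a nonzero map $f\colon A[2i]\to P$ is even.* If the composite to $A[2j]$ is nonzero, it is invertible, and the cone is $P'$. Otherwise $f$ lifts to a nonzero map $f'$ into $P'$. Then $\operatorname{cone}f$ is an extension of $A[2j]$ by $\operatorname{cone}f'$.

*Step 3: every finite iterated extension of shifts of $A$ has the form $P\oplus Q[1]$ with $P,Q$ even.* By induction and shifting, it suffices to treat

$$C=\operatorname{cone}\bigl((f,g)\colon A[2i]\to P\oplus Q[1]\bigr).$$

If $f=0$, then $C=P\oplus\operatorname{cone}g$, and $(\operatorname{cone}g)[-1]$ is even. If $f\ne0$, the octahedral axiom gives a triangle

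$$Q[1]\to C\to\operatorname{cone}f\xrightarrow{h}Q[2].$$

By parity $g_S=0$. So $H(Q[1]_S)\to H(C_S)$ is injective, and $h_S=0$. By (ii) and (i), $h=0$. Hence $C=\operatorname{cone}f\oplus Q[1]$.

The proposition follows for these modules, by counting cells. They form the triangulated subcategory generated by $A$, and any perfect $F$ is a summand of one of them. Taking the cone of the complementary idempotent shows that $F\oplus F[1]$ is itself such a module. Its Poincaré polynomial at a point is $1+t^{-1}$ times that of $F$. ∎

For a point over $\mathfrak p$, put

$$a_{\mathfrak p}(F)=\inf F_S,\qquad b_{\mathfrak p}(F)=\sup F_S .$$

These are $+\infty$ and $-\infty$ if $F_S=0$. We omit the subscript when $\mathfrak p=\mathfrak m$.

## 4. The depth formula

**Theorem 4.1.** *Let $A$ be any local DG-ring, $F\neq0$ perfect, and $0\ne X\in\mathsf D_f(A)$. Then $a(F)$ and $b(F)$ are finite, and*

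$$\operatorname{depth}(F\otimes X)=\operatorname{depth}X+a(F),\qquad \sup(F\otimes X)=\sup X+b(F).$$

*Proof.* Put $a=a(F)$, allowing $a=+\infty$ for now. We show that

$$\inf(F\otimes Z)=a+\inf Z \tag{4.1}$$

for every nonzero bounded below $Z$ with $\mathfrak m$-power torsion cohomology. Take $B$ as in Lemma 3.1, and put $S=H^0(B)$ and $P=F_S$.

First let $N\ne0$ be an $\mathfrak m$-power torsion $S$-module. We claim that $\inf(P\otimes_S^{\mathrm L}N)=a$. If $N_{\mathfrak P}\ne0$, then $\mathfrak P$ lies over $\mathfrak m$. By Proposition 3.3, the minimal finite free complex representing $P_{\mathfrak P}$ starts in degree $a$. This gives the inequality $\ge$.

For equality when $a<\infty$, choose $0\neq v\in N$ and a prime $\mathfrak P$ minimal over $\operatorname{Ann}v$. The entries of the first differential of the minimal complex generate a finitely generated ideal inside $\mathfrak PS_{\mathfrak P}$. A power of this ideal kills $v$, so the ideal itself kills a nonzero element of $N_{\mathfrak P}$. This gives a nonzero class in degree $a$, and proves the claim.

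Now work over $\tau^{\le0}B\simeq B$, where truncations of modules exist. Let $F_B=B\otimes F$, and let $W$ be bounded below and torsion. Since $F_B$ is perfect, tensoring with it lowers $\inf$ by at most a constant. The claim, applied to the cohomology modules of $\tau^{\le j}W$ for large $j$, therefore gives

$$\inf(F_B\otimes^{\mathrm L}_BW)\ge a+\inf W.$$

Apply this bound to $\tau^{>i}W$, where $i=\inf W$. The triangle $H^i(W)[-i]\to W\to\tau^{>i}W\to$ then shows that equality holds. Taking $W=B\otimes Z$ and using Lemma 3.1 twice proves (4.1).

If $a=+\infty$, then (4.1) gives $F\otimes K=0$, which is impossible. So $a(F)$ and $b(F)$ are finite. The depth formula is (4.1) for $Z=\Gamma X$. The formula for $\sup$ is (4.1) for $F^*$ and $Z=X^\vee$, since $a(F^*)=-b(F)$. ∎

Localizing the formula for $\sup$ and using (2.1), we obtain

$$\operatorname{ldim}(F\otimes X)=\max_{\mathfrak p}\bigl(\dim R/\mathfrak p+\sup X_{\mathfrak p}+b_{\mathfrak p}(F)\bigr). \tag{4.2}$$

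If $H(F)$ has finite length, then $\inf(F\otimes X)=\operatorname{depth}(F\otimes X)$. In that case

$$\operatorname{amp}(F\otimes X)=b(F)-a(F)+\operatorname{amp}X-s(X). \tag{4.3}$$

## 5. Proof of Theorem A

**Lemma 5.1.** *The DG-rings listed before Theorem A have integral models.*

*Proof.* Let $A$ be non-positive and put $i=\inf A$. Then $A$ is quasi-isomorphic to its quotient by $A^{<i}\oplus d(A^{i-1})$. In this quotient, elements of degree zero are cocycles, and homogeneous elements of other degrees are nilpotent.

Suppose an integer $n>0$ is zero in $H^0(A)$, say $n=dw$. For $y$ of even degree, the element

$$z=y^n-w\,y^{n-1}dy$$

is a cocycle, because $(dy)^2=0$. Also $(y^n-z)^2=0$, because $w^2=0$. So $y$ is integral over the even cocycles.

The remaining cases are immediate. ∎

Call a prime $\mathfrak q$ of $R$ **good** if there is a reduction in which $S$ is a domain, $\ker(R\to S)=\mathfrak q$, and $S$ is integral over $R/\mathfrak q$.

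**Lemma 5.2.** *Let $A$ be local.*

1. *If $A$ is integral, all primes of $R$ and of $\widehat R$ are good.*
2. *Every prime of $R$ containing a prime number $p$ is good.*

*Proof.* (1) Let $Z$ be the ring of even cocycles. Cohomology classes of nonzero degree are nilpotent. So there is a surjective ring map $Z\to R/\mathfrak q$ that kills all nonzero degrees. By lying over, some prime $\mathfrak P$ of $A^{\mathrm{even}}$ contracts to its kernel. The domain $S=A^{\mathrm{even}}/\mathfrak P$ is integral over $R/\mathfrak q$.

Let $y$ have even degree $j\ne0$. Taking a homogeneous component of an integral equation gives

$$y^n+z_1y^{n-1}+\dots+z_n=0,\qquad z_i\in Z,\quad |z_i|=ij.$$

Hence $y\in\mathfrak P$. Products of two odd elements have square zero, so they lie in $\mathfrak P$. So do the even coboundaries. Thus $A^{\mathrm{even}}\to S$, extended by zero in odd degrees, is a map of DG-rings $A\to S$. This shows that $\mathfrak q$ is good.

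If $\widehat{\mathfrak q}$ lies over $\mathfrak q$, base change gives a reduction of $\widehat A$ with cohomology $\widehat R\otimes_RS$. This is an integral extension of $\widehat R/\mathfrak q\widehat R$. Divide it by a prime lying over $\widehat{\mathfrak q}$.

(2) The DG-ring $A/\!/p$ is local and integral, by Lemma 3.2 and the proof of Lemma 5.1. Its $H^0$ is a finite extension of $R/pR$. Apply (1) to a prime lying over the given one. ∎

We use the New Intersection Theorem in the following form [Iv, Ro]; it is also the ring case of [Ya, Theorem 3.1(2)]. If $P\neq0$ is a perfect complex over a noetherian local ring $S_0$ with residue field $k_0$, then

$$\max_{\mathfrak P}\bigl(\dim S_0/\mathfrak P+\sup P_{\mathfrak P}\bigr)\ge\dim S_0+\inf(k_0\otimes^{\mathrm L}_{S_0}P). \tag{5.1}$$

*Proof of Theorem A(a) and (b).* In (a), first replace $A$ by an integral model if one is given. In all cases we may then complete $A$. By (2.1), choose $\mathfrak q$ with

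$$\operatorname{ldim}X=\dim R/\mathfrak q+\sup X_{\mathfrak q}.$$

Suppose $\mathfrak q$ is good, with reduction $S$. The perfect complex $F_S$ descends to a perfect complex $P$ over a subring $S_0\subseteq S$ that is finite over $R/\mathfrak q$. Since $R$ is complete, the domain $S_0$ is local.

Every prime $\mathfrak P$ of $S_0$ lifts to $S$. So Proposition 3.3 gives $\sup P_{\mathfrak P}=b_{\mathfrak p}(F)$, where $\mathfrak p$ is the contraction of $\mathfrak P$ to $R$. It also gives $\inf(k_0\otimes^{\mathrm L}_{S_0} P)=a(F)$. By (5.1), some $\mathfrak p\supseteq\mathfrak q$ satisfies

$$\dim R/\mathfrak p+b_{\mathfrak p}(F)\ge\dim R/\mathfrak q+a(F).$$

When $d=0$ this inequality is trivial, and no reduction is needed. Since $\sup X_{\mathfrak p}\ge\sup X_{\mathfrak q}$, formula (4.2) yields

$$\operatorname{ldim}(F\otimes X)\ge\operatorname{ldim}X+a(F).$$

Subtracting the depth formula gives the first inequality of (I). By Lemma 5.2(1), this settles that inequality in case (a).

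In case (b), let $p=\operatorname{char}k$. Replace $\mathfrak q$ by a prime $\mathfrak q'\supseteq\mathfrak q+pR$ with $\dim R/\mathfrak q'\ge\dim R/\mathfrak q-1$. It is good by Lemma 5.2(2), and the same argument loses at most $1$.

The other two inequalities follow from the first, with the same loss. Indeed, (2.3) gives

$$\operatorname{amp}(F\otimes X)=\operatorname{amp}\Gamma(F^*\otimes X^\dagger),\quad \operatorname{amp}X=\operatorname{amp}\Gamma (X^\dagger),\quad\operatorname{amp}M=\operatorname{amp}\Gamma(M^\dagger),$$

and $M^\dagger$ is perfect. ∎

*Proof of Theorem A(c).* Complete $A$ and put $F=M^\dagger$. Since $\inf A=0$, the ring $B$ of Lemma 3.1 has cohomology only in degree zero. Put $S=H^0(B)$ and

$$c=\max_{\mathfrak p}\bigl(\dim R/\mathfrak p+b_{\mathfrak p}(F)\bigr).$$

If $H^i(F_S)_{\mathfrak p}\neq0$, then localizing at a prime of $S$ shows that $b_{\mathfrak q}(F)\ge i$ for some $\mathfrak q\subseteq\mathfrak p$. So the support of $H^i(F_S)$ over $R$ has dimension at most $c-i$. Lemma 3.1 and Grothendieck's vanishing theorem give

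$$\operatorname{depth}F=\inf\Gamma F_S\le\sup\Gamma F_S\le c .$$

By the support hypothesis and (4.2), $\operatorname{ldim}F=\sup A+c$. Hence $\operatorname{amp}M=\operatorname{amp}\Gamma F\ge\sup A=\operatorname{amp}A$. ∎

## 6. Proof of Theorem B

**Proposition 6.1.** *Over any local DG-ring, every dualizing DG-module $D$ satisfies $\operatorname{amp}D=\operatorname{amp}\Gamma A$. In particular, $\operatorname{amp}\Gamma A=\operatorname{amp}A$ if $A$ is Gorenstein.*

*Proof.* Put $Z=\Gamma D$ and $\widehat Z=\widehat A\otimes Z$. The map $Z\to\widehat Z$ is an isomorphism over $A$. The module $F=(\widehat A\otimes D)^\dagger$ is perfect over $\widehat A$. Consider the unit-preserving maps

$$A\cong\operatorname{RHom}_A(D,D)\to\operatorname{RHom}_A(Z,Z)\cong\operatorname{RHom}_{\widehat A}(\widehat Z,\widehat Z)\cong\operatorname{RHom}_{\widehat A}(F,F).$$

The last isomorphism is Matlis duality on $\operatorname{thick}(E)$. The arrow becomes invertible after tensoring with $K$, and so does $A\to\widehat A$. By Nakayama's lemma, $\widehat A\cong F^*\otimes_{\widehat A}^{\mathrm L} F$.

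Replace $A$ by $\widehat A$. Then $F$ is invertible, so it is one-dimensional at every point. For every $j\in\mathbb Z$, Theorem 4.1 gives

$$j\,b_{\mathfrak p}(F)+\sup A_{\mathfrak p}=\sup(F^{\otimes j})_{\mathfrak p}\le\sup F^{\otimes j}=j\,b(F)+\sup A .$$

Thus $b_{\mathfrak p}(F)=b(F)=a(F)$ for all $\mathfrak p$. By (2.3), (4.2) and the depth formula,

$$\operatorname{amp}D=\operatorname{amp}\Gamma F=\operatorname{amp}\Gamma A.\qquad∎$$

*Proof of Theorem B.* By (T) and (2.1), $\operatorname{ldim}A=d+\sup A$. Hence

$$\operatorname{amp}\Gamma A-\operatorname{amp}A=d-s(A)\ge0. \tag{6.1}$$

This gives the two inequalities, the equivalence (1)⇔(3), and the case $d=0$. Section 2.3 gives (3)⇔(4). Proposition 6.1 gives (3)⇔(6) and the Gorenstein case. Clearly (2) implies (1).

Assume (1). Let $x_1,\dots,x_d$ be a system of parameters, and put $A_i=A/\!/(x_1,\dots,x_i)$. We have $s(A)=d$. We also have $s(A_d)=0$, since $H(A_d)$ has finite length. By (2.2), the sequence is regular and $s(A_i)=d-i$.

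By Lemma 3.2, $A_i$ is local. The finite $R$-algebra $H^0(A_i)$ has support $V(x_1,\dots,x_i)$, so it has dimension $d-i$. The top cohomology of $A_i$ is $H^{\sup A}(A)\otimes_RR/(x_1,\dots,x_i)$, which also has dimension $d-i$. So $A_i$ satisfies (T), and it is Cohen–Macaulay by (6.1). This proves (2).

The module $M=A_d^\vee$ has finite length cohomology, lies in $\operatorname{thick}(E)$, and has amplitude $\operatorname{amp}A$. This proves (5).

Conversely, suppose (5) holds and $A$ has an integral model. Theorem A gives $\operatorname{amp}A\ge\operatorname{amp}\Gamma A$, so (3) follows from (6.1). ∎

## 7. Counterexamples in characteristic zero

**Theorem 7.1.** *Let $T=\mathbb Q[x_1,\dots,x_6]_{(x_1,\dots,x_6)}$. There are a non-negatively graded local DG $T$-algebra $A$ with $H^0(A)=T$, and a perfect $A$-module $F\ne0$, such that $H(F)$ has finite length and*

$$b(F)-a(F)=5<\dim T.$$

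We construct a map between two free resolutions of length six that is surjective at one end and injective at the other, modulo the maximal ideal. Its cone then has length five. The ring $A$ is designed to kill the obstruction to the existence of this map.

*Proof.* **Step 1: two resolutions.** By [EFW, Theorem 3.2], every strictly increasing sequence $(d_0,\dots,d_6)$ is the degree sequence of a pure minimal resolution of a nonzero finite length graded $\mathbb Q[x_1,\dots,x_6]$-module. Let $G$ be such a resolution for

$$(0,2,3,4,16,17,18),$$

localized to $T$. We place $G_i$ in cohomological degree $-i$. By the Herzog–Kühl formula [HK], the rank of $G_i$ is proportional to $\prod_{j\ne i}|d_j-d_i|^{-1}$. Hence

$$\frac{\operatorname{rank}G_0}{\operatorname{rank}G_6}=\frac{18\cdot16\cdot15\cdot14\cdot2\cdot1}{2\cdot3\cdot4\cdot16\cdot17\cdot18}=\frac{35}{34}>1 .$$

Let $G'=\operatorname{Hom}_T(G,T)[6]$, so that $G'_i=G_{6-i}^*$. Write $\partial$ and $\partial'$ for the differentials. Both complexes are minimal and are exact away from $\mathfrak m$. The entries of $\partial_1$ are quadratic forms. Those of $\partial'_1$ and $\partial'_2$ are linear forms. By the rank computation, we can choose a surjection

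$$\pi\colon G_0\to G'_0 .$$

**Step 2: the blow-up.** Let $Y$ be the blow-up of $\operatorname{Spec}T$ at $\mathfrak m$, and let $I=\mathfrak m\mathcal O_Y$. Regard the $G'_i$ also as trivial bundles on $Y$, and put $\mathcal Z_i=\ker\partial'_i$ there.

On the chart where $I=(x_j)$, each differential is a power of $x_j$ times its dehomogenization. The dehomogenized complex is split exact. Consequently the $\mathcal Z_i$ are vector bundles, and

$$\operatorname{im}\partial'_1=IG'_0,\qquad\operatorname{im}\partial'_2=I\mathcal Z_1. \tag{7.1}$$

We use Jouanolou's device. Let $J\to Y$ be the scheme of splittings of $\mathcal O_Y^6\twoheadrightarrow I$. It is a Zariski locally trivial $\mathbb A^5$-bundle. It is an affine scheme, since it is affine over the affine variety of rank-one idempotent $6\times6$ matrices.

For a vector bundle $\mathcal V$ on $Y$, put

$$\Omega^j(\mathcal V)=H^0(J,\Omega^j_{J/Y}\otimes\mathcal V).$$

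Let $\nabla$ be the relative de Rham differential. It commutes with $\mathcal O_Y$-linear maps. Since $J$ is affine, each functor $\Omega^j(-)$ is exact. By the Poincaré lemma in characteristic zero, the complex $\Omega^\bullet(\mathcal V)$ computes $H^*(Y,\mathcal V)$.

**Step 3: the obstruction.** By (7.1), there is

$$\sigma_0\in\Omega^0\bigl(\mathcal Hom(IG'_0,G'_1)\bigr)$$

such that $\partial'_1\sigma_0$ is the inclusion of $IG'_0$ in $G'_0$. Applying $\nabla$ shows that $\nabla\sigma_0$ takes values in $\mathcal Z_1$.

Put $L=I^2G'_0$ and $\sigma=\sigma_0|_L$. Then $\sigma$ takes values in $IG'_1$, and $\nabla\sigma$ takes values in $I\mathcal Z_1$. By (7.1) again, there is

$$\rho\in\Omega^1\bigl(\mathcal Hom(L,G'_2)\bigr)\quad\text{with}\quad\partial'_2\rho=\nabla\sigma .$$

Put $\mathcal W=\mathcal Hom(L,\mathcal Z_2)$ and $\omega=\nabla\rho$. Since $\partial_2'\omega=\nabla^2\sigma=0$, the form $\omega$ is a closed element of $\Omega^2(\mathcal W)$.

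**Step 4: the DG-ring.** Define

$$A=H^0\bigl(J,\textstyle\bigwedge^\bullet(\Omega^1_{J/Y}\oplus\mathcal W^*_J)\bigr),$$

with both summands in degree one. The differential is $\nabla$ on forms, and $d\xi=\langle\omega,\xi\rangle$ for local sections $\xi$ of $\mathcal W^*$ on $Y$. Its square is zero because $\omega$ is closed.

Filter $A$ by exterior degree in $\mathcal W^*$. The subquotients are the complexes $\Omega^\bullet(\bigwedge^q\mathcal W^*)[-q]$. Since $Y$ is proper over $T$, the module $H(A)$ is finitely generated. Also $H^0(A)=H^0(Y,\mathcal O_Y)=T$. So $A$ is local.

The identity element of $\mathcal W^*\otimes\mathcal W$ defines a $\mathcal W$-valued element $\theta$ of degree one. It satisfies $d\theta=\omega$ and $\partial_2'\theta=0$. Therefore $\eta=\rho-\theta$ satisfies

$$d\eta=0,\qquad\partial'_2\eta=d\sigma. \tag{7.2}$$

**Step 5: the chain map.** For $v\in G_1$, the element $g(v)=\pi\partial_1v$ lies in $\mathfrak m^2G'_0$. So it is a section of $L$ over $Y$. Define an $A$-linear map $\varphi\colon A\otimes_TG\to A\otimes_TG'$ of degree zero by

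$$\varphi(v)=\begin{cases}\pi(v),&v\in G_0,\\ \sigma(g(v))+\eta(g(v))\in (A^0\otimes_T G'_1)\oplus (A^1\otimes_T G'_2),&v\in G_1,\\0,&v\in G_i,\ i\ge2.\end{cases}$$

The differential of the target is $\delta(c\otimes w)=dc\otimes w+(-1)^{|c|}c\otimes\partial'w$. For $v\in G_1$, equation (7.2) gives

$$\delta\varphi(v)=(d\sigma+\partial'_1\sigma+d\eta-\partial'_2\eta)(g(v))=g(v)=\varphi(\partial_1v).$$

For $v\in G_2$ we have $\varphi(\partial_2v)=0$, because $g\partial_2=0$. The conditions in the other degrees are trivial. So $\varphi$ is a chain map.

Dualizing $\varphi$ over $A$ and shifting by six gives a second chain map $\psi\colon A\otimes_TG\to A\otimes_TG'$. Put

$$F=\operatorname{cone}(\varphi+\psi).$$

This module is perfect. Its cohomology has finite length, since $G$ and $G'$ are exact away from $\mathfrak m$.

**Step 6: the length of $F$.** Choose a rational point of $J$ above the closed point of $\operatorname{Spec}T$. Evaluation there, extended by zero in positive degrees, is a point $A\to\mathbb Q$ over $\mathfrak m$.

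At this point the differentials of $G$ and $G'$ vanish. So does $\sigma$, which takes values in $IG_1'$, and so does $\eta$, which has degree one. Thus $\varphi+\psi$ specializes to:

* the surjection $\pi$ on $G_0$;
* the injection $\pm\pi^*$ on $G_6$;
* zero on $G_1,\dots,G_5$.

The cone has terms $G'_i\oplus G_{i-1}$ in degree $-i$, for $0\le i\le7$. At the point, its cohomology vanishes for $i=0$ and $i=7$, and is nonzero for $i=1$ and $i=6$. Hence $a(F)=-6$ and $b(F)=-1$. ∎

*Proof of Theorem C.* We first arrange (T). Let $r=\operatorname{rank}\mathcal W$, and define a DG $A$-module $X_0$ by twisting the formula for $A$ by $I^e$.

For $e\gg0$, Serre vanishing shows that the $q$-th subquotient of $X_0$ has cohomology only in degree $q$. So $\sup X_0=r$, and

$$H^r(X_0)=H^0(Y,\det\mathcal W^*\otimes I^e)$$

has rank one over $T$. For $N\gg0$, the trivial extension $A\ltimes X_0[-N]$ is therefore non-negative, has $H^0=T$, and satisfies (T). Base change of $F$ to a trivial extension preserves $a$ and $b$, since the extension retracts onto $A$.

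Now take the $n$-fold tensor powers over $\mathbb Q$ of this ring and of its module $F$. Make the flat base change from $T^{\otimes n}$ to $\mathbb Q[[x_1,\dots,x_{6n}]]$, and call the results $A$ and $F$ again. By the Künneth formula, $A$ is local and satisfies (T), the module $H(F)$ has finite length, and

$$d=6n,\qquad b(F)-a(F)=5n.$$

(a) By (4.3) and (6.1),

$$\operatorname{amp}F=5n+\operatorname{amp}A-s(A)=\operatorname{amp}\Gamma A-n .$$

So the first inequality of (I) fails by $n$ for $X=A$, and the third fails by $n$ for $M=F^\vee$.

Let $D=A^\dagger$. Then $\inf D=-\operatorname{ldim}A=-d-\sup A$. By (2.3), $\operatorname{depth}D=-\sup A$. Hence $s(D)=6n$, and (4.3) gives $\operatorname{amp}(F\otimes D)=\operatorname{amp}D-n$.

(b), (c) For $j\in\{0,n\}$, let $D_j$ be the Koszul quotient of $D$ by a $D$-regular sequence of length $j$. Put $A'=A\ltimes D_j[N]$ with $N\gg0$. Then $A'$ has the same $H^0$ and the same top cohomology as $A$, so it satisfies (T). Moreover

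$$s(A')=s(D_j)=6n-j.$$

Let $M$ be the Matlis dual, over $A'$, of $A'\otimes F$. It is nonzero, has finite length cohomology, and has finite injective dimension. By (4.3),

$$\operatorname{amp}M=\operatorname{amp}A'-n+j .$$

By (6.1), $A'$ is Cohen–Macaulay exactly when $j=0$. So $j=0$ gives (b), and $j=n$ gives (c). ∎

## References

* [CFH] L. W. Christensen, L. Ferraro, H. Holm, *Amplitude inequalities for local (co)homology*, arXiv:2606.02850.
* [EFW] D. Eisenbud, G. Fløystad, J. Weyman, *The existence of pure free resolutions*, arXiv:0709.1529.
* [FN] L. Ferraro, Z. Nason, *Width and amplitude inequalities over DG-rings*, arXiv:2610.37878.
* [HK] J. Herzog, M. Kühl, *On the Betti numbers of finite pure and linear resolutions*, Comm. Algebra 12 (1984).
* [Iv] B. Iversen, *Amplitude inequalities for complexes*, Ann. Sci. École Norm. Sup. 10 (1977).
* [Jø] P. Jørgensen, *Amplitude inequalities for differential graded modules*, Forum Math. 22 (2010); arXiv:math/0601416.
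* [Lu] J. Lurie, *Derived Algebraic Geometry VIII*, §4.
* [Ma] A. Mathew, *Residue fields for a class of rational $E_\infty$-rings and applications*, arXiv:1406.4947.
* [Mi] H. Minamoto, *Homological identities and dualizing complexes of commutative differential graded algebras*, Israel J. Math. 242 (2021).
* [PS] C. Peskine, L. Szpiro, *Dimension projective finie et cohomologie locale*, Publ. Math. IHÉS 42 (1973).
* [Ro] P. Roberts, *Le théorème d'intersection*, C. R. Acad. Sci. Paris 304 (1987).
* [Sc] K. Schmidt, *Auslander–Reiten theory for simply connected differential graded algebras*, arXiv:0801.0651.
* [Sh] L. Shaul, *The Cohen–Macaulay property in derived commutative algebra*, arXiv:1902.06771.
* [Sh2] L. Shaul, *Completion and torsion over commutative DG rings*, Israel J. Math. 232 (2019).
* [Ya] X. Yang, *Intersection Theorem for DG-modules*, arXiv:2405.00240.
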